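\documentclass[11pt,a4paper]{amsart}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\C}{\mathcal C}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frq}{\mathfrak q}

\title[Coherent subsets and the support of complexes]{Coherent subsets
and the support of complexes:\\ a short proof of Krause's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

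\begin{document}

\begin{abstract}
Krause characterized the sets of primes of a commutative noetherian
ring that contain the support of a complex exactly when they contain
the support of its cohomology. We give a short proof of his theorem,
and of the accompanying classification of thick subcategories, using
only standard resolutions and the structure of injective modules. The
main step is to tensor a free resolution of the complex with an
injective resolution of the ring.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a commutative noetherian ring and $k(\frp)$ is the
residue field at a prime $\frp$. To a possibly unbounded complex $X$ of
$A$-modules one attaches Foxby's \emph{support} \cite{F2}
$$\Supp X=\{\frp\in\Spec A\mid X\lotimes_A k(\frp)\neq 0\}.$$
Regarding modules as complexes in degree zero, one also has the set
$\Supp H^*X=\bigcup_{i}\Supp H^iX$, which may be different. For
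$\Phi\subseteq\Spec A$, let $\Supp^{-1}\Phi$ be the category of modules
$M$ with $\Supp M\subseteq\Phi$, and let $\Inj_\Phi A$ be the category
of injective modules $I$ with $\Ass I\subseteq\Phi$. A full subcategory
of $\Mod A$ is \emph{thick} if it is closed under kernels, cokernels,
and extensions. Our purpose is to give an elementary proof of the
following theorem.

\begin{thm}[{Krause \cite[Theorem~1.1]{K2}}]\label{th:main}
Let $\Phi\subseteq\Spec A$. These three statements are equivalent.
\begin{enumerate}
\item A complex $X$ of $A$-modules satisfies $\Supp X\subseteq\Phi$ if
and only if it satisfies $\Supp H^*X\subseteq\Phi$.
\item The category $\Supp^{-1}\Phi$ is thick.
\item The set $\Phi$ is \emph{coherent}: for each morphism $I^0\to I^1$
in $\Inj_\Phi A$ there is a morphism $I^1\to I^2$ in $\Inj_\Phi A$
making $I^0\to I^1\to I^2$ exact.
\end{enumerate}
\end{thm}

The hard implication is (3) $\Rightarrow$ (1). The argument in
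\cite{K2} has three stages. First, Foxby's theorem, which reads off the
support of a module from its minimal injective resolution, is derived
from a lemma of Neeman \cite[Lemma~2.14]{N}. Next, the kernels of
morphisms in $\Inj_\Phi A$ are shown to form a thick subcategory.
Finally, Foxby's theorem is extended to minimal K-injective resolutions
of unbounded complexes \cite[Proposition~5.1]{K2}. Chen and Iyengar
showed that this extension is false
\cite[Remark~2.3 and Proposition~2.7]{CI}. The theorem survives, because
the last stage can be replaced by Neeman's classification of the
localizing subcategories of $\bfD(\Mod A)$ \cite[Theorem~2.8]{N},
combined with Hovey's passage from subcategories of modules to
subcategories of complexes \cite{H}. For treatments and generalizations
in that framework, see \cite{T,MT}.

We replace all three stages by the following statement and a short
deduction from it.

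\begin{thm}\label{th:model}
Every complex $X$ of $A$-modules is isomorphic in $\bfD(\Mod A)$ to a
complex $J$ of injective modules with $\Ass J^i\subseteq\Supp X$ for all
$i\in\bbZ$.
\end{thm}

The point is not to ask that $J$ be K-injective. We take a free
resolution $P$ of $X$ and an injective resolution $I$ of $A$, and
discard a contractible part of $P\otimes_AI$. The socle of
$P\otimes_AI$ at $\frp$ has $P\otimes_Ak(\frp)$ as a tensor factor, so
the support of $X$ enters directly through its definition. As a result,
we need neither Foxby's theorem nor Neeman's results, and no local
cohomology, K-injective resolutions, or induction over $\Spec A$.
Krause's classification of thick subcategories closed under direct sums
comes out of the same argument (Corollary~\ref{co:bij}).

The closest predecessor of Theorem~\ref{th:model} known to us is
\cite[Proposition~2.1]{CI}. It gives the conclusion when $X$ has an
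injective resolution whose localizations are all minimal and
K-injective, and it thereby extends Foxby's result for complexes that
are bounded below. The ingredients of our construction are known. The
complex $P\otimes_AI$ is an instance of the tensor action used by
Stevenson \cite{St}, and it models the left adjoint of the functor
$\mathbf K(\Inj A)\to\bfD(\Mod A)$ studied in \cite{K1}. The socle
computation is of the kind by which Foxby relates Bass numbers and
Betti numbers \cite{F1}. Other borrowed arguments are credited, and
given in full, where they occur.

\section{Support via associated primes}

This section proves Theorem~\ref{th:model}. We begin with the two
groups of textbook facts on which the paper relies. Tensor products are
over $A$ unless indicated, and those of complexes are formed with
direct sums.

First, every complex $X$ admits a \emph{free resolution}, by which we
mean a quasi-isomorphism $P\to X$ such that all $P^i$ are free and
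$P\otimes-$ preserves quasi-isomorphisms. For a module, an ordinary free
resolution qualifies. Derived tensor products are computed by resolving
either factor; see \cite[Chapters~5 and~7]{CFH}. We fix an ordinary free
resolution $F(\frp)$ of $k(\frp)$. Then
$$H^*(X\otimes F(\frp))\cong H^*(P\otimes k(\frp))$$
is a vector space over $k(\frp)$, and it is nonzero exactly when
$\frp\in\Supp X$. The long exact cohomology sequence yields the
\emph{two-out-of-three property}: if two terms of a short exact
sequence of complexes have support in $\Phi$, then so does the third.

Second, write $E(M)$ for the injective envelope of a module $M$. One
has $\Ass E(M)=\Ass M$, and $\Inj_\Phi A$ is closed under direct sums
for every $\Phi$. An injective module $I$ is a direct sum of modules
$E(A/\frp)$ with $\frp\in\Ass I$, and $E(A/\frp)$ is an $A_\frp$-module
in which each element is killed by a power of $\frp$; see
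\cite[\S\S6 and~18]{M}.

The \emph{socle at $\frp$} of a module $M$ is the $k(\frp)$-vector space
$$S_\frp M=\{x\in M\mid \frp x=0\}_\frp .$$
The functor $S_\frp$ is additive and preserves direct sums; we apply it
to complexes degreewise. An element $x$ with $\frp x=0$ survives the
localization precisely when its annihilator equals $\frp$. Hence
$$S_\frp M\neq0\quad\Longleftrightarrow\quad\frp\in\Ass M.$$

The next lemma is the usual passage to a minimal complex; compare
\cite[Proposition~B.2]{K1}.

\begin{lem}\label{le:min}
For each complex $Y$ of injective modules there is a quasi-isomorphism
$Y\to J$ to a complex of injective modules such that
$S_\frp J^i\cong H^i(S_\frp Y)$ for all $\frp$ and $i$.
\end{lem}

\begin{proof}
Let $d$ be the differential of $Y$ and $Z^i\subseteq Y^i$ the module of
cycles. Write $Y^i=E(Z^i)\oplus U^i$. Since $d$ is one-to-one on
$U^{i-1}$, the submodule $dU^{i-1}$ of $Z^i$ is an injective module, and
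we can write $E(Z^i)=W^i\oplus dU^{i-1}$. The modules
$D^i=dU^{i-1}\oplus U^i$ form a contractible subcomplex $D$ of $Y$. Put
$J=Y/D$, so that $J^i\cong W^i$ is injective. The sequence
$0\to D\to Y\to J\to0$ splits in each degree. Therefore both $Y\to J$
and $S_\frp Y\to S_\frp J$ are quasi-isomorphisms.

It remains to see that $S_\frp J$ has zero differential. Let
$0\neq w\in W^i$ with $\frp w=0$. As $Z^i$ is essential in $E(Z^i)$,
there is $a\in A$ with $0\neq aw\in Z^i$. Then $a\notin\frp$ and
$a\,dw=0$, so $dw$ vanishes after localization at $\frp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:model}]
Choose a free resolution $P\to X$ and an injective resolution $A\to I$,
and put $Y=P\otimes I$. The maps $X\leftarrow P\to Y$ are
quasi-isomorphisms. Each $Y^n$ is a direct sum of copies of the modules
$I^j$, hence injective. Let $J$ be the complex that Lemma~\ref{le:min}
assigns to $Y$.

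Since the $P^i$ are free and $S_\frp$ preserves direct sums, the natural
map $P\otimes S_\frp I\to S_\frp Y$ is an isomorphism of complexes. Thus
\begin{equation}\label{eq:socle}
S_\frp Y\cong\big(P\otimes k(\frp)\big)\otimes_{k(\frp)}S_\frp I.
\end{equation}
If $\frp\notin\Supp X$, then $P\otimes k(\frp)$ is an acyclic complex of
vector spaces and so is contractible. By \eqref{eq:socle}, $S_\frp Y$ is
contractible as well. Hence $S_\frp J^i=0$, that is,
$\frp\notin\Ass J^i$, for all $i$.
\end{proof}

\begin{rem}
Although we shall not need it, this complex $J$ satisfies
$\bigcup_i\Ass J^i=\Supp X$. Indeed,
$H^j(S_\frp I)\cong\Ext^j_{A_\frp}(k(\frp),A_\frp)$ is nonzero for
$j=\depth A_\frp$, and the K\"unneth formula applies to
\eqref{eq:socle}. So the formula of \cite[Proposition~5.1]{K2} holds
once the minimal K-injective resolution is replaced by $J$.
\end{rem}

\section{Subcategories via residue fields}

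A thick subcategory that is closed under direct sums is determined by
the residue fields it contains.

\begin{prop}\label{pr:thick}
Let $\C$ be a thick subcategory of $\Mod A$ that is closed under direct
sums, and put $\Phi=\{\frp\in\Spec A\mid k(\frp)\in\C\}$. Then $\Phi$ is
coherent and $\C=\Supp^{-1}\Phi$.
\end{prop}

The use of $\Tor$ and the filtration of $E(A/\frp)$ in the proof are
taken from \cite[Lemmas~2.3 and~3.5]{K2}.

\begin{proof}
The category $\C$ contains the cohomology of any complex with terms in
$\C$. It is closed under direct summands, which are kernels of
idempotents, and under direct unions, which are cokernels of maps
between direct sums. In particular, a nonzero $k(\frp)$-vector space
lies in $\C$ if and only if $\frp\in\Phi$.

Let $M\in\C$. Resolving a module $N$ by free modules shows that
$\Tor_i^A(M,N)\in\C$ for all $i$. Taking $N=k(\frp)$ gives
$\Supp M\subseteq\Phi$. Taking $N=A_\frp$ shows that $\C$ is closed
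under localization at $\frp$. Generators $a_1,\dots,a_r$ of $\frp$
define a map $M\to M^r$, and $S_\frp M$ is the localization of its
kernel. So $S_\frp M\in\C$, which gives $\Ass M\subseteq\Phi$.

For $\frp\in\Phi$, the module $E(A/\frp)$ is the union of the submodules
$E_n=\{x\mid\frp^nx=0\}$, $n\geq0$, and each $E_{n+1}/E_n$ is a
$k(\frp)$-vector space. Hence $E(A/\frp)\in\C$, and therefore
$\Inj_\Phi A\subseteq\C$.

Now the cokernel $Q$ of a morphism $I^0\to I^1$ in $\Inj_\Phi A$ lies in
$\C$. Thus $\Ass E(Q)=\Ass Q\subseteq\Phi$, and the exact sequence
$I^0\to I^1\to E(Q)$ shows that $\Phi$ is coherent. Finally, by
Theorem~\ref{th:model}, a module with support in $\Phi$ is $H^0$ of a
complex in $\Inj_\Phi A$, so it belongs to $\C$.
\end{proof}

\section{Support of cohomology}

Two lemmas supply the two directions of statement (1) in
Theorem~\ref{th:main}.

\begin{lem}\label{le:coh}
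If $\Phi$ is coherent and $J$ is a complex with terms in $\Inj_\Phi A$,
then $\Supp J\subseteq\Phi$ and $\Supp H^*J\subseteq\Phi$.
\end{lem}

\begin{proof}
The complex $Y=J\otimes F(\frp)$ has terms in $\Inj_\Phi A$. By
coherence, the cokernel of $Y^{i-1}\to Y^i$ embeds in a module of
$\Inj_\Phi A$, and hence so does its submodule $H^iY$. Being a
$k(\frp)$-vector space, $H^iY$ must vanish when $\frp\notin\Phi$. This
proves the first assertion.

Let $B^i\subseteq Z^i\subseteq J^i$ be the boundaries and cycles of $J$.
Repeated use of coherence extends $J^i\to J^{i+1}$ to a resolution of
$Z^i$ with terms in $\Inj_\Phi A$. Applying the first assertion to this
resolution and to the module $J^i$, we find that $Z^i$ and $J^i$ have
support in $\Phi$. By the two-out-of-three property, the same holds for
$B^{i+1}\cong J^i/Z^i$ for all $i$, and then for $H^iJ=Z^i/B^i$.
\end{proof}

The second lemma is well known (compare \cite[\S5]{BIK}) and involves no
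hypothesis of coherence.

\begin{lem}\label{le:incl}
Every complex $X$ satisfies $\Supp X\subseteq\Supp H^*X$.
\end{lem}

\begin{proof}
Let $\frp\notin\Supp H^*X$ and write $F=F(\frp)$. For $n\in\bbZ$,
consider the subcomplex $X_n=(\cdots\to X^{n-1}\to Z^n\to0)$ of $X$,
where $Z^n$ is the module of cycles. The quotient $X_n/X_{n-1}$ is
quasi-isomorphic to a shift of $H^nX$, so
$X_{n-1}\otimes F\to X_n\otimes F$ is a quasi-isomorphism. Passing to
the union, we see that every inclusion $X_n\otimes F\to X\otimes F$ is a
quasi-isomorphism. But $X_n\otimes F$ vanishes in degrees greater than
$n$, and $n$ is arbitrary. Hence $X\otimes F$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) $\Rightarrow$ (2): The two-out-of-three property shows that
$\Supp^{-1}\Phi$ is closed under extensions. It also shows that a
morphism $M\to N$ in $\Supp^{-1}\Phi$, regarded as a two-term complex,
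has support in $\Phi$. The cohomology modules of this complex are the
kernel and the cokernel, and they lie in $\Supp^{-1}\Phi$ by (1).

(2) $\Rightarrow$ (3): We have $\Supp k(\frp)=\{\frp\}$. Indeed,
$k(\frp)\otimes k(\frp)\neq0$, while for $\frq\neq\frp$ an element lying
in just one of the two primes acts on $\Tor^A_*(k(\frp),k(\frq))$ both
as zero and invertibly. So $k(\frp)$ belongs to $\Supp^{-1}\Phi$ exactly
when $\frp\in\Phi$. The thick subcategory $\Supp^{-1}\Phi$ is closed
under direct sums because $\Tor$ preserves them. Thus $\Phi$ is coherent
by Proposition~\ref{pr:thick}.

(3) $\Rightarrow$ (1): If $\Supp X\subseteq\Phi$, then
Theorem~\ref{th:model} allows us to replace $X$ by a complex with terms
in $\Inj_\Phi A$, and Lemma~\ref{le:coh} gives
$\Supp H^*X\subseteq\Phi$. The converse follows from
Lemma~\ref{le:incl}.
\end{proof}

We conclude with the classification.

\begin{cor}[{\cite[Theorem~3.1]{K2}}]\label{co:bij}
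The assignments $\Phi\mapsto\Supp^{-1}\Phi$ and
$\C\mapsto\bigcup_{M\in\C}\Supp M$ are mutually inverse bijections
between the coherent subsets of $\Spec A$ and the thick subcategories of
$\Mod A$ that are closed under direct sums.
\end{cor}

\begin{proof}
For coherent $\Phi$, the category $\Supp^{-1}\Phi$ is closed under
direct sums, and it is thick by Theorem~\ref{th:main}. The union of the
supports of its objects is $\Phi$, since $\Supp k(\frp)=\{\frp\}$. By
Proposition~\ref{pr:thick}, every thick subcategory closed under direct
sums arises in this way.
\end{proof}

\end{document}
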